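\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\PD}{\operatorname{PD}}

\begin{document}

\title[Quotients of strong Lefschetz circle manifolds]{The symplectic quotients of Hamiltonian circle manifolds with the strong Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension and for every Euler class, which closed symplectic manifolds are symplectic quotients of closed Hamiltonian circle manifolds with the strong Lefschetz property. There are exactly two obstructions, one on the fundamental group and one on the cohomology ring. In particular every simply connected symplectic manifold of dimension at most six is such a quotient, and this fails in dimension eight. We also construct six-dimensional strong Lefschetz circle manifolds none of whose quotients is strong Lefschetz. Finally, we characterize the minimal fixed components, and show that every closed symplectic manifold is a fixed component of a simply connected strong Lefschetz circle manifold.
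\end{abstract}

\maketitle

\section{Introduction}

For a closed symplectic manifold $(M,\omega)$ of dimension $2m$ and $0\le k\le m$, put
\[
K^k(M)=\ker\bigl(\omega^{m-k}\colon H^k(M)\to H^{2m-k}(M)\bigr).
\]
One says that $M$ has the \emph{strong Lefschetz property} if all these kernels vanish. K\"ahler manifolds have this property. By a theorem of Mathieu \cite{Ma}, it holds exactly when each cohomology class contains a form that is harmonic in the sense of Brylinski \cite{Br}.

Ono and Sjamaar asked whether the quotients of a Hamiltonian manifold inherit the property. Lin \cite{Lin} showed that they need not. He produced infinitely many six-dimensional strong Lefschetz Hamiltonian circle manifolds, not of K\"ahler homotopy type, with a non-Lefschetz quotient. These are sphere bundles over four-manifolds of Gompf \cite{Go}, and the failure occurs in degree one and at finitely many levels. Chiang and Xia \cite{CX} used the same four-manifolds to treat $SU(n)$ and $Sp(n)$. In the positive direction, Cho \cite{Ch} proved that for a semifree Hamiltonian action with isolated fixed points both the manifold and its quotients are strong Lefschetz. These results leave open how much of the property does descend.

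The main result of this paper, Theorem \ref{main}, answers this question for circle actions. Recall from \cite{JR,Lin} that $\pi_1(N)$ admits a \emph{non-degenerate skew structure} if there is a class $z\in H_2(N)$ such that $(a,b)\mapsto\langle ab,z\rangle$ is non-degenerate on $H^1(N)$. This depends only on the group, since $H^i(\pi_1(N))\to H^i(N)$ is bijective for $i=1$ and injective for $i=2$. We prove that a closed symplectic manifold $(N^{2n},\sigma)$ is a symplectic quotient of a strong Lefschetz Hamiltonian circle manifold, at a level with Euler class $e$, \emph{if and only if} $\pi_1(N)$ admits a non-degenerate skew structure and
\begin{equation}\label{cond}
\{b\in H^j(N): eb=0,\ \sigma^{n-1-j}b=0\}=0\qquad\text{for } 0\le j\le n-2.
\end{equation}
Thus a definite part of the Lefschetz property survives reduction, and nothing else does. Condition \eqref{cond} is empty in dimension four. In dimension eight it can fail for all $e$ at once, even when $N$ is simply connected.

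We also sharpen Lin's examples in two ways (Theorem \ref{counter}). In dimension six, all the quotients can be non-Lefschetz. In dimension eight, the manifold can be simply connected and have a quotient that is not even homotopy equivalent to a strong Lefschetz manifold. Lin also found non-Lefschetz fixed components. We show that every closed symplectic manifold occurs as a fixed component, and we determine which ones occur as the minimum in each codimension (Theorem \ref{fixed}). Orbifold quotients and groups other than the circle are not treated here.

Here are the main ideas. The necessity of \eqref{cond} comes from Kirwan surjectivity. For sufficiency we start, as Lin does, from a sphere bundle over $N$. Condition \eqref{cond} ensures that its Lefschetz kernels are detected on the two fixed hypersurfaces. We remove the kernels by blowing up submanifolds of these hypersurfaces, which does not affect the middle level. The idea that a blow-up can reduce a Lefschetz kernel is due to Cavalcanti \cite{Ca}. The difficulty is to find centres inside the fixed hypersurfaces. To remove a class of odd degree $k$ we use a centre of dimension $k+1$, which may exceed half the dimension of $N$, and we must control its first cohomology. We construct it in a surface bundle over the hypersurface, as the zero set of a section that is holomorphic along the fibres and approximately holomorphic along the base. Its projection has only the classical singularities of a generic projection, and these can be resolved symplectically.

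Section \ref{sub} constructs the centres. Section \ref{blow} studies the effect of blowing them up. Section \ref{constr} contains the main construction, the examples and the theorems.

Manifolds are closed and connected unless the context shows otherwise, and (co)homology is real unless indicated. We use one symbol for a closed form, its class, and their pullbacks. Symplectic quotients are taken at levels on which the circle acts freely.

\section{Symplectic submanifolds with prescribed homological properties}\label{sub}

Throughout this section $(D,\sigma)$ is a symplectic manifold of dimension $2n$. By perturbing and rescaling $\sigma$ we obtain an integral symplectic form $\lambda$ and an almost complex structure $J_0$ that is compatible with $\lambda$ and tamed by $\sigma$. Let $L$ be a Hermitian line bundle with Chern form $\lambda$, and let $g_m=m\lambda(\cdot,J_0\cdot)$.

The first lemma is a standard variant of a theorem of Thom; compare \cite[Appendix B]{BK}.

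\begin{lemma}\label{bundles}
Let $Y$ be a closed manifold and $q\ge1$. There is an integer $\kappa>0$ such that for each $v\in H^{2q}(Y;\Z)$ some complex vector bundle $E_v$ of rank $q$ has total real Chern class $1+\kappa v$.
\end{lemma}

\begin{proof}
The Chern classes define a rational equivalence $BU(q)\to\prod_{i\le q}K(\Z,2i)$, whose fibre has finite homotopy groups. We try to lift the inclusion of $K=K(\Z,2q)$ through its Moore--Postnikov tower. Each obstruction is a class of positive degree on $K$ with finite coefficients. It is killed by the self-map of $K$ given by multiplication by a suitable integer, because the telescope of these maps is $K(\Q,2q)$. Only finitely many stages matter for maps from $Y$.
\end{proof}

The combination of such bundles with approximately holomorphic sections, as in the next lemma, was used by L\^e \cite{Le}.

\begin{lemma}\label{even}
For $1\le d<n$, the classes of connected symplectic submanifolds of dimension $2d$ are Zariski dense in $H_{2d}(D)$.
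\end{lemma}

\begin{proof}
Put $q=n-d$. By Donaldson \cite{D1} and Auroux \cite{A1}, for any complex bundle $E$ of rank $q$ and all large $m$, the bundle $E\otimes L^m$ has a transverse section with connected zero set, whose tangent spaces are $J_0$-complex up to $O(m^{-1/2})$. This zero set is $\sigma$-symplectic. For $E=E_v$ it is dual to $m^q\lambda^q+\kappa v$. A polynomial vanishing on all these classes vanishes on every $\kappa v$, and hence is zero.
\end{proof}

For classes of odd degree we need submanifolds with more first cohomology than $D$, and at first we allow them to be singular. Let $2\le d\le (n+1)/2$ and put $c=n-d$, so that $c\ge1$ and $n\le 2c+1$. Consider two kinds of \emph{model maps} to $\C^n$:
\begin{enumerate}
\item[(A)] the map from the disjoint union of at most three coordinate subspaces $\{a_i=0\}$, where the $a_i$ are disjoint blocks of $c$ coordinates;
\item[(B)] for $n=2c+1$, the Whitney umbrella
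\[
\C\times\C^c\to\C\times\C^c\times\C^c,\qquad (z,b)\mapsto (w,a,b)=(z^2,-zb,b).
\]
\end{enumerate}
Three subspaces can occur in (A) only if $n=3$ and $c=1$.

\begin{definition}\label{ordinary}
Let $f\colon Z^{2d}\to D$ be smooth, and let $\Gamma\subset D$ be the closure of the set of points with more than one preimage. We call $f$ \emph{ordinary} if it is a symplectic embedding over $D\setminus\Gamma$, and some neighbourhood $U$ of $\Gamma$ has an integrable complex structure tamed by $\sigma$ such that
\begin{enumerate}
\item in suitable holomorphic charts of $U$, the map $f$ is given by the models;
\item every complex line bundle on $D$ has a holomorphic structure over $U$.
\end{enumerate}
\end{definition}

We recall the tools that we need. Sections $s_m$ of $V\otimes L^m$, where $V$ is a fixed Hermitian bundle with connection, are \emph{asymptotically holomorphic} if $|\nabla^is_m|=O(1)$ and $|\nabla^i\bar\partial s_m|=O(m^{-1/2})$ in the metric $g_m$, for each $i\ge0$. A section is \emph{$\eta$-transverse} at a point if there either its norm exceeds $\eta$ or its derivative has a right inverse of norm less than $\eta^{-1}$. Write $\eta_p(\delta)=\delta(\log\delta^{-1})^{-p}$. The following results are due to Donaldson \cite[Theorem 12]{D2} and, in this form, to Auroux \cite[\S4]{A2}.

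\begin{enumerate}
\item[(T1)] Let $\phi$ map the ball of radius $11/10$ in $\C^u$ to $\C^{u'}$. There is $p=p(u,u')$ such that, for small $\delta$, if $|\phi|\le1$ and $|\bar\partial\phi|_{C^1}\le\eta_p(\delta)$, then $\phi-w$ is $\eta_p(\delta)$-transverse on the unit ball for some $w$ with $|w|\le\delta$.
\item[(T2)] Let $\mathcal P(\eta,x)$ be a property of the $1$-jet at $x$ of a section of $V\otimes L^m$, such that changing the jet by $\eps$ lowers $\eta$ by at most a constant times $\eps$. Suppose that for every asymptotically holomorphic sequence, every $x$, every small $\delta$ and all large $m$, one can achieve $\mathcal P(\mathrm{const}\cdot\eta_p(\delta),y)$ for all $y$ in a $g_m$-ball of fixed radius about $x$ by adding $\delta$ times an asymptotically holomorphic section with Gaussian decay away from $x$, all bounds being uniform. Then every asymptotically holomorphic sequence has an arbitrarily $C^1$-small asymptotically holomorphic perturbation which, for large $m$, satisfies $\mathcal P(\eta,x)$ for all $x$, with $\eta>0$ independent of $m$.
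\end{enumerate}
We also use Donaldson's peak sections of $L^m$. They are asymptotically holomorphic, have Gaussian decay away from a given point, and are bounded below on the unit $g_m$-ball about it \cite[Lemma 2.3]{A2}.

\begin{proposition}\label{odd}
Let $\pi\colon\cC\to D$ be a smooth bundle of closed connected oriented surfaces, carrying a complex line bundle $\Lambda$ of positive degree on the fibres. Let $2\le d\le(n+1)/2$. Consider the connected oriented submanifolds $Z^{2d}\subset\cC$ such that $\pi|_Z$ is ordinary and $H^1(\cC)\to H^1(Z)$ is an isomorphism. Their classes are Zariski dense in $H_{2d}(\cC)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the bundles.} Give the fibres $C_x$ smoothly varying complex structures, and give $\Lambda$ a unitary connection with positive curvature on the fibres. Put $q=c+1$ and $E=E_v\otimes\Lambda^\ell$, where $v\in H^{2q}(\cC;\Z)$ and $E_v$ has any unitary connection. The connection makes $E$ holomorphic on each $C_x$. Fix $\ell$ so large that the curvature of $E$ on each $C_x$ is positive definite, and $H^1(C_x,E(-\Delta))=0$ for all $x$ and all divisors $\Delta\ge0$ of degree at most four. Then the spaces $V_x=H^0(C_x,E)$ form a smooth vector bundle $V$ on $D$. A section $s$ of $V\otimes L^m$ is the same as a fibrewise holomorphic section of $E\otimes L^m$ on $\cC$.

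For all large $m$ we shall find a transverse $s$ whose zero set $Z$ has the required properties. It is dual to
\[
c_q(E\otimes L^m)=(\ell c_1(\Lambda)+m\lambda)^q+\kappa v.
\]
As in Lemma \ref{even}, these classes are Zariski dense.

\emph{Step 2: transversality.} Let $\mu=(\mu_1,\dots,\mu_t)$ be positive integers with sum $|\mu|\le4$. On the $t$-fold fibre product of $\cC$ over $D$ there is a vector bundle $F_\mu$ of rank $q|\mu|$, holomorphic along the fibres, whose fibre at $(x;p_1,\dots,p_t)$ is $H^0(\Delta,E|_\Delta)$ with $\Delta=\sum\mu_ip_i$. The evaluation map $V\to F_\mu$ is onto. So $s$ induces a section $s^\mu$ of $F_\mu\otimes L^m$. We measure its derivative using $g_m$ horizontally and a fixed metric vertically. We claim that there are asymptotically holomorphic $s_m$ such that all $s_m^\mu$ are everywhere $\eta$-transverse, with $\eta>0$ independent of $m$.

Cover the fibre products by finitely many small compact boxes $U_0\times B_0$, with $U_0\subset D$. Choose each box well inside a fibrewise holomorphic chart over which $F_\mu$ is framed by the images of smooth sections $v_i$ of $V$. For one box, let $\mathcal P(\eta,x)$ say that $x\notin U_0$ or that $s^\mu$ is $\eta$-transverse along $\{x\}\times B_0$. For $x$ near $U_0$, let $\tau$ be the peak section at $x$. In the frame $v_i\otimes\tau$, the section $s^\mu$ is a vector-valued function on the product of a $g_m$-ball and a ball in the fibre. It is bounded, and holomorphic up to $O(m^{-1/2})$ together with its derivatives. After a fixed rescaling, (T1) shows that a perturbation $-\sum w_iv_i\otimes\tau$ satisfies the hypothesis of (T2). Hence we can achieve uniform transversality on the box. We treat the boxes in turn, taking each perturbation small enough to preserve the earlier estimates. This proves the claim.

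In particular, taking $\mu=(1)$, the zero set $Z$ of $s_m$ is smooth of dimension $2d$. Put $f=\pi|_Z$.

\emph{Step 3: limits.} We use rescaled limits, a point of view developed by Mohsen \cite{Mo}. Take any sequence $m\to\infty$ and points $x_m\to x$ in $D$. In rescaled Darboux charts about $x_m$, a subsequence of the $s_m$ converges in $C^\infty_{\mathrm{loc}}$ to a holomorphic section $s_\infty$ of $L_0\boxtimes E|_{C_x}$ on $\C^n\times C_x$. Here $L_0$ is the standard positive line bundle on $\C^n$. All $s_\infty^\mu$ are transverse to zero, so they have no zeros when $n+t<q|\mu|$. Since $n\le2c+1$, this applies to $\mu=(1,1,1,1)$ and $\mu=(2,1)$. Therefore $s_\infty(0,\cdot)$ is not identically zero, and it has either at most three zeros, all simple, or a single double zero.

\emph{Step 4: local models.} We claim that there is a constant $C_0$ with the following property. For $m\ge C_0$, each point of $D$ lies in a chart $\varphi$ with values in $\C^n$, over which $f$ is the restriction of a model map, and such that
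\begin{equation}\label{charts}
|d\varphi|\le C_0,\qquad |d\varphi^{-1}|\le C_0,\qquad|\bar\partial\varphi|\le C_0m^{-1/2}
\end{equation}
in the metric $g_m$. Arguing by contradiction, it suffices to find such charts about $x_m$ along a subsequence as in Step 3.

Near a zero of $s_\infty(0,\cdot)$ choose a fibrewise holomorphic coordinate $z$ on $\cC$ and a fibrewise holomorphic frame of $E$, and trivialize $L^m$ by a peak section. Order the frame so that the first component of $s_\infty(0,\cdot)$ has the least order of vanishing. Apply Weierstrass preparation in $z$ to the first component of $s_m$, and divide the other components by the resulting polynomial. After a change of frame we get
\[
s_m=(z-\zeta,\ a)\qquad\text{or}\qquad s_m=\bigl((z-\zeta)^2-w,\ a+(z-\zeta)b\bigr),
\]
according as the zero is simple or double. Here $\zeta,w$ are $\C$-valued and $a,b$ are $\C^c$-valued functions on a $g_m$-ball of fixed radius about $x_m$. They are given by contour integrals in $z$. Hence they are smooth, are holomorphic up to $O(m^{-1/2})$, and converge to the corresponding functions for $s_\infty$.

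If there are $t$ simple zeros, transversality of $s_\infty^{(1,\dots,1)}$ says that the limit of $(a_1,\dots,a_t)$ is a submersion at $0$. If there is a double zero, transversality of $s_\infty^{(2)}$ says the same of $(w,a,b)$, which forces $n=2c+1$. Complete these functions to coordinates by fixed linear functions. Over a small fixed ball $s_m$ has no other zeros, so we obtain the required charts.

The normal space of a smooth branch of $f(Z)$ is identified by $\nabla s_m$ with the complex vector space $(E\otimes L^m)/\C\,\partial_zs_m$. In the coordinates $(\varphi,z-\zeta)$ and the new frame, $s_m$ is holomorphic. So all our charts induce the same complex structure on these normal spaces.

\emph{Step 5: the complex structure near $\Gamma$.} For large $m$, \eqref{charts} shows that $\sigma$ tames the complex structures of the charts. Thus $f$ is a symplectic embedding over $D\setminus\Gamma$. If $n\le2c$, then $\Gamma$ is finite and $f$ is ordinary.

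Let $n=2c+1$. Let $\Sigma$ be the finite set consisting of the triple points and the origins of the umbrellas, and fix a chart at each of them. Then $\Gamma^\circ=\Gamma\setminus\Sigma$ is a surface along which two branches cross transversally. Its normal bundle $\nu$ is locally the sum of the normal bundles of the branches, so it has a complex structure independent of the chart. Locally along $\Gamma^\circ$, each chart provides
\begin{enumerate}
\item[(a)] a conformal structure on $\Gamma^\circ$, and a retraction $\rho$ of a neighbourhood onto $\Gamma^\circ$, namely the coordinate projection;
\item[(b)] a $\bar\partial$-operator on $\nu$ for which the two subbundles tangent to the branches are holomorphic;
\item[(c)] a map $\Phi$ from a neighbourhood to $\nu$, with $\Phi(y)\in\nu_{\rho(y)}$, which vanishes on $\Gamma^\circ$, induces the identity on $\nu$, and sends each branch into its subbundle.
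\end{enumerate}
We patch these data, keeping those of the fixed charts near $\Sigma$. For (a), apply a partition of unity to the metrics on $\Gamma^\circ$ and to the projections $d\rho$, and use the tubular neighbourhood theorem. Once (a) is fixed, objects as in (b) and (c) still exist locally; for (c), use the defining functions of the two branches. The conditions in (b) and (c) are convex, so a partition of unity on $\Gamma^\circ$ patches them.

A $\bar\partial$-operator over a Riemann surface is integrable. Hence $\Phi$ pulls back an integrable complex structure to a neighbourhood of $\Gamma^\circ$. Both branches are complex for it, and it agrees with the fixed charts near $\Sigma$. Along $\Gamma^\circ$ it is determined by the conformal structure, by $d\rho$, and by the complex structure of $\nu$. By \eqref{charts} these are bounded and compatible with $J_0$ up to $O(m^{-1/2})$, and convex combinations preserve such estimates. So for large $m$ we have a complex structure near $\Gamma$ which is tamed by $\sigma$ and satisfies Definition \ref{ordinary}(1).

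A line bundle on a thin regular neighbourhood of $\Gamma$ is determined by its degrees on the irreducible components of $\Gamma$. Any degrees are realized by an integer combination of fibres of $\rho$, which are divisors. This gives (2), so $f$ is ordinary.

\emph{Step 6: the first cohomology.} We adapt the Morse theoretic argument of \cite{D1,A1}. At a critical point of $\psi=\log|s_m|^2$ on $\cC\setminus Z$ the derivative $\nabla s_m$ is not onto, so $|s_m|\ge\eta$. We claim that for large $m$ the Hessian at every critical point has index at least $d+1$.

If not, Step 3 gives a critical point of $\log|s_\infty|^2$ of index at most $d$, at which $s_\infty\neq0$. Let $\Theta$ be the curvature of $L_0\boxtimes E|_{C_x}$. On the complex subspace $\{\xi:\nabla_\xi s_\infty\in\C s_\infty\}$ the Levi form of $\log|s_\infty|^2$ equals
\[
-\langle\Theta(\xi,\bar\xi)s_\infty,s_\infty\rangle/|s_\infty|^2,
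\]
which is negative definite by Step 1. This subspace has complex dimension at least $(n+1)-(q-1)=d+1$. So the real Hessian has index at least $d+1$, a contradiction.

After a $C^2$-small perturbation of $\psi$, we see that $\cC$ is obtained from a tubular neighbourhood of $Z$ by attaching cells of dimension at least $d+1\ge3$. Hence $Z$ is non-empty and connected, and $\pi_1(Z)=\pi_1(\cC)$.
\end{proof}

\section{Blowing up inside a fixed hypersurface}\label{blow}

In this section $(X,\omega)$ is a Hamiltonian circle manifold of dimension $2n+2\ge6$, and $D$ is a fixed component of dimension $2n$. Let $Z\subset D$ be a connected symplectic submanifold of dimension $2d<2n$, and put $r=n+1-d\ge2$.

We recall the equivariant blow-up $p\colon X'\to X$ along $Z$; see \cite{Mc,GS}. Near $Z$ choose an invariant almost complex structure $J$, tamed by $\omega$, for which $Z$ and $D$ are complex. We take it either integrable or induced by a unitary connection on the normal bundle. In both cases it lifts to the blow-up. Let $\iota\colon P\to X'$ be the inclusion of the exceptional divisor. Let $\chi$ be an invariant Chern form of $\mathcal O(-P)$, supported near $P$ and positive on the fibres of $P\to Z$. Near $P$ we have $p^*\omega(\xi,J\xi)>0$ unless $\xi$ is tangent to these fibres. So for small $\eps>0$ the form
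\[
\omega_\eps=p^*\omega+\eps\chi
\]
tames $J$ near $P$ and is symplectic on $X'$. The action on $X'$ is Hamiltonian. The moment map changes by $O(\eps)$, and only near $P$. The proper transform $D'$ of $D$ is again a fixed hypersurface, and the fundamental groups of $X$ and $D$ do not change. \emph{All statements about $X'$ below are for sufficiently small $\eps$.}

Fix $k\le n$ and put $l=n+1-k$. Then $K^k(X)$ is the radical of the \emph{Lefschetz form} $Q(\alpha,\beta)=\int_X\alpha\beta\omega^l$ on $H^k(X)$. In particular $\dim K^k(X)\equiv b_k(X)\pmod 2$ when $k$ is odd. We write $Q'$ for the Lefschetz form of $X'$.

For $2d\le k$ the next lemma is due to Cavalcanti \cite{Ca}, who also proved (1) for strong Lefschetz centres with $2d\le n$. We need the case $2d=k+1$, including $k=n$.

\begin{lemma}\label{kernel}
Let $2\le k\le n$ and $2d\le k+1$. If $2d=k+1$, assume $K^1(Z)=0$.
\begin{enumerate}
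\item We have $\dim K^k(X')\le\dim K^k(X)$.
\item If $2d<k$, then $K^k(X')=p^*K^k(X)$.
\item The inequality in (1) is strict if $2d\ge k$ and there are $\alpha,\beta\in K^k(X)$ and $\gamma\in H^{2d-k}(Z)$ with $\alpha|_Z=\omega^{k-d}\gamma$ and $\int_Z\beta\gamma\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the sum of the $H^j(Z)$ with $j\le k-2$ and $j\equiv k\pmod2$, and put $h=\chi|_P$. For $y=\sum y_j\in W$ put
\[
y_\eps=\iota_*\sum_j y_j\,(\eps h)^{(k-2-j)/2}.
\]
Our hypotheses imply that the exponents are at most $r-2$. By the blow-up formula, $H^k(X')$ is the direct sum of $p^*H^k(X)$ and this copy of $W$.

For $\alpha,\beta\in H^k(X)$ we have $\alpha\beta|_Z=0$, so $Q'(p^*\alpha,p^*\beta)=Q(\alpha,\beta)$. The fibre integral of $(\eps h)^i$ is zero for $i<r-1$, is $\eps^{r-1}$ for $i=r-1$, and is $O(\eps^r)$ for larger $i$. Since $\iota^*\iota_*$ is multiplication by $-h$, we obtain
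\begin{align*}
Q'(p^*\alpha,y_\eps)&=\eps^{r-1}\bigl(B(\alpha,y)+O(\eps)\bigr),\\
Q'(y_\eps,y'_\eps)&=-\eps^{r-2}\bigl(B(y,y')+O(\eps)\bigr),
\end{align*}
where $B(y,y')=\int_Zyy'(1+\omega)^l$.

If $2d<k$, then $W$ is the whole even or the whole odd cohomology of $Z$, and $B$ is non-degenerate on $W$ by Poincar\'e duality.

Let $2d\ge k$. The cohomology of $Z$ of the parity of $k$ is $W\oplus H^k(Z)$, and the annihilator of $W$ in it is $H^{2d-k}(Z)$. Given $\alpha\in H^k(Z)$, we look for $y\in W$ with $B(y,\cdot)=B(\alpha,\cdot)$ on $W$. This equation says that
\[
y=\alpha+\gamma'(1+\omega)^{-l}\quad\text{for some }\gamma'\in H^{2d-k}(Z),
\]
and such a $y$ lies in $W$ exactly when
\[
\alpha+\binom{-l}{k-d}\omega^{k-d}\gamma'=0.
\]
The binomial coefficient is non-zero because $l\ge1$. The map $\omega^{k-d}\colon H^{2d-k}(Z)\to H^k(Z)$ is bijective by hypothesis. So there is a unique solution. Taking $\alpha=0$ shows that $B$ is non-degenerate on $W$. Moreover $B(\beta,y)=\int_Z\beta\gamma'$ for $\beta\in H^k(Z)$.

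In both cases we may take the Schur complement of the block $W$. The radical of $Q'$ then has the same dimension as that of a form $Q+\eps^r(S+O(\eps))$ on $H^k(X)$. Here $S=0$ if $2d<k$, and otherwise $S(\alpha,\beta)=\pm\int_Z\beta\gamma'$. A second Schur complement, of a block complementary to $K^k(X)$, leaves the form $\eps^r(S+O(\eps))$ on $K^k(X)$. This proves (1) and (3). If $2d<k$, then $\chi\, p^*\alpha=0$ for all $\alpha\in H^k(X)$. So $p^*K^k(X)\subset K^k(X')$, and (2) follows.
\end{proof}

Put $K^k(X,D)=\{\alpha\in K^k(X):\alpha|_D=0\}$. Our blow-ups leave this part of the kernel unchanged.

\begin{lemma}\label{hidden}
Let $k\le n$ and $2d\le n+1$. If $k=n=2d-1$, assume that $\omega\colon H^1(Z)\to H^3(Z)$ is injective. Then $K^k(X',D')=p^*K^k(X,D)$.
\end{lemma}

\begin{proof}
If $\alpha|_Z=0$, then $\omega_\eps^lp^*\alpha=p^*(\omega^l\alpha)$. Pullback is injective for both $X'\to X$ and $D'\to D$, and $H^*(X',P)=H^*(X,Z)$. So it suffices to show that each $\alpha'\in K^k(X',D')$ vanishes on $P$.

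The normal bundle of $D$ defines a section $i\colon Z\to P$, whose complement retracts onto $P\cap D'$. Hence $\alpha'|_P=i_*\gamma$, where $\gamma$ has degree $k-2n+2d\le1$. Since $i_*$ is injective, $(i^*\omega_\eps)^l\gamma=0$. If $\gamma$ has degree zero, then $l=2d-n+1\le d$, so $\gamma=0$. If it has degree one, then $k=n=2d-1$ and $l=1$. Again $\gamma=0$, because $i^*\omega_\eps$ is close to $\omega|_Z$.
\end{proof}

When $n=3$ we shall also use centres with odd first Betti number.

\begin{lemma}\label{three}
Let $n=3$, $d=2$ and $\alpha\in K^3(X)$. Suppose that $K^1(Z)$ is spanned by one class $\gamma$, and that $\int_Z\alpha\gamma\ne0$. Then $\dim K^3(X')<\dim K^3(X)$. If $K^3(X)$ restricts injectively to a union of fixed hypersurfaces, then $K^3(X')$ restricts injectively to its proper transform.
\end{lemma}

\begin{proof}
We have $H^3(X')=p^*H^3(X)\oplus\iota_*H^1(Z)$. The form $Q'$ equals $Q$ on the first summand, and
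\[
Q'(p^*\xi,\iota_*y)=\eps\int_Z\xi y,\qquad Q'(\iota_*y,\iota_*y')=-\int_Zyy'\omega+O(\eps).
\]
Let $(\xi,y)$ be a limit of vectors in the radical of $Q'$ as $\eps\to0$. Then $\xi\in K^3(X)$ and $y\in\R\gamma$. Pairing with $p^*\alpha$ before passing to the limit gives $\int_Z\alpha y=0$, so $y=0$. Thus every limit of the subspaces $K^3(X')$ lies in $p^*K^3(X)$. This proves the weak inequality and, as injectivity is an open condition, the last assertion. The inequality is strict because $b_3(X')-b_3(X)=b_1(Z)$ is odd.
\end{proof}

The next lemma uses McDuff's device \cite{Mc} of blowing up a Kodaira--Thurston manifold.

\begin{lemma}\label{parity}
Let $n\ge4$, and let $k$ be odd with $3\le k\le n$. The parity of $b_k(X)$ can be changed by a sequence of blow-ups whose centres lie in the successive proper transforms of $D$, have dimension at most $k+1$, and satisfy the hypotheses of Lemma \ref{hidden} in every degree at most $n$.
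\end{lemma}

\begin{proof}
A blow-up increases $b_k$ by the dimension of the space $W$ in the proof of Lemma \ref{kernel}. The odd cohomology of $Z$ has even dimension. So $\dim W$ is even if $2d<k$, and has the parity of $b_1(Z)$ if $2d=k+1$.

Blow up a point of $D$, and let $T$ be a smooth plane cubic in the exceptional $\CP^{n-1}\subset D'$. Its normal bundle in $D'$ has rank $n-1$ and degree $3(n-1)$, so it is smoothly a sum of isomorphic line bundles. After blowing up $T$, the fixed hypersurface therefore contains $T\times\CP^{n-2}\supset T\times\CP^2$. Let $\{C_t\}_{t\in S^1}$ be a small loop of smooth plane cubics around a nodal one. Its monodromy is a Dehn twist. Write $T=S^1\times S^1$ and put
\[
Y=\{(t,t',x)\in T\times\CP^2:x\in C_t\}.
\]
Then $b_1(Y)=3$. The manifold $Y$ fibres over $T$ and $\chi$ is positive on the fibres, so $Y$ is symplectic for small $\eps$ by Thurston's argument. If $k=3$, blow up $Y$ and we are done.

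If $k\ge5$, blow up $Y$ and put $d=(k+1)/2$. The normal bundle of $Y$ in the fixed hypersurface has rank $n-2$, and is the sum of a bundle of rank two and a trivial bundle. So it has a subbundle of rank $d-1$. The projectivization $Z$ of this subbundle lies in the new fixed hypersurface, and is symplectic by the same argument. It has dimension $k+1$ and $b_1(Z)=3$. Since its fibres $\CP^{d-2}$ have positive dimension, $\omega$ is injective on $H^1(Z)$ by the Leray--Hirsch theorem. Now blow up $Z$.
\end{proof}

\begin{lemma}\label{resolve}
Let $f\colon Z\to D$ be ordinary. After arbitrarily small blow-ups of $X$ along points and surfaces in $D$ and its proper transforms, the proper transform $\widetilde Z$ of $f(Z)$ is an embedded symplectic submanifold. The natural map $\widetilde Z\to Z$ has degree one and induces an isomorphism on $H^1$.
\end{lemma}

\begin{proof}
By Definition \ref{ordinary}(2), the normal bundle of $D$ is holomorphic near $\Gamma$. This gives an invariant tamed complex structure on a neighbourhood of $\Gamma$ in $X$, which we use for the blow-ups. If $\Gamma$ is finite, blow up its points. Otherwise blow up the triple points, and then the proper transform of $\Gamma$, which is a smooth curve. This separates the branches in model (A). In model (B), the ideal $(a,b)$ of $\Gamma$ pulls back to the ideal $(b)$. The blow-up of the source along $\{b=0\}$ then embeds in that of the target, since $z=-a_i/b_i$ in the standard charts.

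Thus $\widetilde Z$ is embedded, and it is obtained from $Z$ by complex blow-ups along smooth centres. Near the exceptional set it is complex for a tamed complex structure. Elsewhere it remains symplectic if the blow-ups are small.
\end{proof}

\section{Quotients and fixed components of strong Lefschetz circle manifolds}\label{constr}

We first state the general facts that will be used.

\begin{theorem}[Kirwan \cite{Ki}, Li \cite{Li}]\label{facts}
Let $M$ be a closed Hamiltonian circle manifold, $F$ an extremal fixed component, and $N$ a symplectic quotient with Euler class $e$. Write $H^*(BS^1)=\R[u]$.
\begin{enumerate}
\item $H^*(M)=H^*_{S^1}(M)/(u)$. The natural ring map $H^*_{S^1}(M)\to H^*(N)$ is onto and sends $u$ to $\pm e$. The restriction $H^*(M)\to H^*(F)$ is onto.
\item $\pi_1(M)\cong\pi_1(F)\cong\pi_1(N)$.
\end{enumerate}
\end{theorem}

In particular $H^1(M)\to H^1(F)$ is an isomorphism. The following proposition is our main construction.

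\begin{proposition}\label{complete}
Let $X$ be a Hamiltonian circle manifold of dimension $2n+2\ge6$, and let $\cD$ be the union of one or two fixed components of dimension $2n$. Suppose that
\begin{enumerate}
\item $\pi_1(X)$ admits a non-degenerate skew structure;
\item $K^k(X)\to H^k(\cD)$ is injective for $2\le k\le n$;
\item if $n=3$ and $b_1(X)=0$, then $K^3(X)=0$.
\end{enumerate}
Then finitely many equivariant blow-ups turn $X$ into a strong Lefschetz Hamiltonian circle manifold. They change nothing outside an arbitrarily small neighbourhood of $\cD$, and they change the moment map arbitrarily little.
\end{proposition}

\begin{proof}
We keep the names $X$, $\cD$ and $\omega$ after each blow-up. The letter $D$ denotes a component of $\cD$, and $Q_D$ is its Lefschetz form on $H^1(D)$. Whenever Lemma \ref{hidden} applies to a blow-up in degree $k$, it shows that (2) is preserved in that degree.

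\emph{Degree one.} If $b_1(X)=0$ there is nothing to do. Otherwise, (1) and Lemma \ref{even} give a symplectic surface $Z\subset D$ for which $Q_Z(a,b)=\int_Zab$ is non-degenerate on $H^1(D)=H^1(X)$. Blowing it up changes the Lefschetz form on $H^1(X)$ to $Q-\eps^nQ_Z$. If $n\ge3$, it changes $Q_D$ to $Q_D-\eps^{n-1}Q_Z$. The determinants are non-zero polynomials in $\eps$. Doing this for each $D$, we arrange that $K^1(X)=0$ and, if $n\ge3$, that $K^1(D)=0$. These conditions persist under further small blow-ups.

We now remove $K^k(X)$ for $k=n,n-1,\dots,2$ in turn. At stage $k$ all centres will have dimension at most $k+1$. So by Lemma \ref{kernel}(1) the kernels in higher degrees remain zero.

\emph{Even $k$.} A non-zero $\alpha\in K^k(X)$ is non-zero on some $D$. Lemma \ref{even} gives a symplectic $Z\subset D$ of dimension $k$ with $\int_Z\alpha\ne0$. By Lemma \ref{kernel}(3) with $\beta=\alpha$, blowing it up lowers $\dim K^k(X)$. We repeat this until the kernel is zero.

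\emph{Odd $k\ge3$, with $n\ge4$.} Put $d=(k+1)/2$ and $q=n+1-d$. Since $q-1\ge n+1-k$, we have
\begin{equation}\label{prim}
\omega^{q-1}\alpha=0\qquad\text{for }\alpha\in K^k(X).
\end{equation}
Since $K^1(D)=0$, it follows that the image of $K^k(X)$ in $H^k(D)$ meets $\omega^{d-1}H^1(D)$ only in zero.

Fix $D$, and let $\varrho=\dim K^k(X)-\dim K^k(X,D)$ be the dimension of this image. By Lemmas \ref{parity} and \ref{hidden} we may assume that $\varrho$ is even. Suppose $\varrho>0$, and choose $\alpha,\beta\in K^k(X)$ with independent restrictions to $D$. Let $\cC=D\times T^2$. Each $z\in H_{2d}(\cC)$ defines a skew form and two linear forms on $H^1(\cC)$:
\begin{equation}\label{forms}
\Omega_z(\gamma,\gamma')=\langle\omega^{d-1}\gamma\gamma',z\rangle,\quad
\alpha_z(\gamma)=\langle\alpha\gamma,z\rangle,\quad
\beta_z(\gamma)=\langle\beta\gamma,z\rangle.
\end{equation}
Consider the Zariski open condition that $\Omega_z$ is non-degenerate and $\Omega_z^{-1}(\alpha_z,\beta_z)\neq0$.

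This condition is not empty. Let $\gamma_1,\gamma_2$ be the standard basis of $H^1(T^2)$. Choose $a,a'\in H^{2n-k}(D)$ which annihilate $\omega^{d-1}H^1(D)$ and are dual to the pair $\alpha|_D,\beta|_D$. Take
\[
z=\PD\bigl(\omega^q+\omega^{q-1}\gamma_1\gamma_2+a\gamma_1+a'\gamma_2\bigr).
\]
Then $\Omega_z$ is the orthogonal sum of $Q_D$ and a non-zero form on $H^1(T^2)$. By \eqref{prim}, the forms $\alpha_z,\beta_z$ vanish on $H^1(D)$, and they restrict to a basis of $H^1(T^2)^*$. So $z$ satisfies the condition.

Proposition \ref{odd} now gives a submanifold $Z\subset\cC$ whose class satisfies it. Apply Lemma \ref{resolve} to its projection. By Lemma \ref{kernel}(2) this does not change $K^k(X)$. If these blow-ups are small, the forms \eqref{forms} for $\widetilde Z$ are close to those for $Z$. Hence $K^1(\widetilde Z)=0$, and the hypothesis of Lemma \ref{kernel}(3) holds. Blowing up $\widetilde Z$ lowers $\dim K^k(X)$, by an even number because $b_1(\widetilde Z)$ is even. By Lemma \ref{hidden} it does not change $K^k(X,D)$. Repeating this, we reach $\varrho=0$.

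If $\cD=D$, then $K^k(X)=0$ by (2). If $\cD$ has another component $D_1$, then (2) now gives $K^k(X,D_1)=0$. The same procedure applied to $D_1$ preserves this equality, and ends with $K^k(X)=K^k(X,D_1)=0$.

\emph{The case $k=n=3$.} Lemma \ref{parity} is not available, so we remove one class at a time. Let $\alpha\in K^3(X)$ be non-zero on $D$. By (3) we have $b_1(D)>0$. Choose integral classes $\theta,\theta'\in H^1(D)$ with $Q_D(\theta,\theta')\ne0$. We have $\omega\alpha=0$ and $K^1(D)=0$, so as above there is $a\in H^3(D)$ which annihilates $\omega H^1(D)$ and satisfies $\int_D\alpha a\ne0$.

Take the mapping torus of a Dehn twist about a non-separating curve in one handle of a surface of genus two. Let $\cC\to D$ be its pullback by a map $D\to S^1$ representing $\theta$. The vertical cotangent bundle has positive degree on the fibres, and
\[
H^1(\cC)=H^1(D)\oplus\langle\gamma_0,\gamma_1,\gamma_2\rangle.
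\]
Here $\gamma_0$ is dual to a parallel copy of the twisting curve, and $\gamma_1,\gamma_2$ are supported in the other handle. Thus $\gamma_0\gamma_1=\gamma_0\gamma_2=0$, and $\gamma_1\gamma_2$ has fibre integral one. Over a regular fibre $R$ of $D\to S^1$ the bundle $\cC$ is trivial. Let $z_0\in H_4(\cC)$ be the product of the $3$-cycle dual to $\omega$ in $R$ and a loop in the surface on which $\gamma_0=1$ and $\gamma_1=\gamma_2=0$. Put
\[
z=z_0+\PD\bigl(\omega\gamma_1\gamma_2+a\gamma_1+\omega\theta'\gamma_2\bigr).
\]
Define $\Omega_z$ and $\alpha_z$ by \eqref{forms} with $d=2$. For $b,b'\in H^1(D)$ we find
\begin{gather*}
\Omega_z(b,b')=Q_D(b,b'),\qquad \Omega_z(\gamma_i,\gamma_j)=0,\qquad\Omega_z(b,\gamma_2)=0,\\
\Omega_z(b,\gamma_0)=\pm Q_D(b,\theta),\qquad\Omega_z(b,\gamma_1)=\pm Q_D(b,\theta').
\end{gather*}
Since $Q_D(\theta,\theta')\ne0$, the radical of $\Omega_z$ is $\R\gamma_2$. Also $\alpha_z(\gamma_2)=\pm\int_D\alpha a\ne0$.

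The condition that $\Omega_z$ has a one-dimensional radical on which $\alpha_z\ne0$ is Zariski open, since it says that the matrix of $\Omega_z$ bordered by $\alpha_z$ is invertible. As before, Proposition \ref{odd} and Lemma \ref{resolve} produce a centre $\widetilde Z$ satisfying it. By Lemma \ref{three}, blowing up $\widetilde Z$ lowers $\dim K^3(X)$ and preserves (2) in degree three. Lemma \ref{hidden} preserves (2) in degree two. We repeat this until $K^3(X)=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(N,\sigma)$ be a closed connected symplectic manifold of dimension $2n$, and let $e\in H^2(N;\Z)$. The following are equivalent.
\begin{enumerate}
\item There is a closed strong Lefschetz Hamiltonian circle manifold which has $(N,\sigma)$ as its symplectic quotient at a level with Euler class $e$.
\item The group $\pi_1(N)$ admits a non-degenerate skew structure, and for $0\le j\le n-2$ no non-zero $b\in H^j(N;\R)$ satisfies $eb=0$ and $\sigma^{n-1-j}b=0$.
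\end{enumerate}
\end{theorem}

\begin{proof}
Let $(M,\omega)$ be as in (1). The class dual to $\omega^n$ gives a non-degenerate skew structure on $\pi_1(M)\cong\pi_1(N)$. By Theorem \ref{facts} there is a surjective ring map $H^*(M)\to H^*(N)/(e)$, and it sends $\omega$ to $\sigma$. The Lefschetz maps of $M$ are onto, so
\[
H^{n+1+i}(N)=\sigma^iH^{n+1-i}(N)+eH^{n-1+i}(N)\qquad(i\ge1).
\]
Take $i=n-1-j$. A class $b\in H^j(N)$ killed by $e$ and $\sigma^i$ then pairs trivially with $H^{2n-j}(N)$, so it is zero.

Conversely, assume (2). Let $X\to N$ be the $S^2$-bundle associated with the circle bundle of Euler class $e$. As in \cite{Lin}, minimal coupling with small fibres makes $X$ a Hamiltonian circle manifold whose quotient at the middle level is $(N,\sigma)$, with Euler class $e$. If $n\le1$, then $X$ is a sphere or a ruled surface and is strong Lefschetz. Let $n\ge2$. The fixed set $\cD$ consists of two sections $N_\pm$. Their normal bundles have Euler classes $\pm e$, in some order, and $\omega$ restricts on each to $\sigma$ plus a multiple of $e$.

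We check the hypotheses of Proposition \ref{complete}. The first holds because $\pi_1(X)=\pi_1(N)$. Let $\alpha\in K^k(X)$ vanish on $\cD$, where $2\le k\le n$. Since it vanishes on $N_-$, it equals $i_*b$, where $i$ is the inclusion of $N_+$ and $b\in H^{k-2}(N)$. Since it vanishes on $N_+$, we have $eb=0$. Hence
\[
0=\omega^{n+1-k}\alpha=i_*(\sigma^{n+1-k}b).
\]
The map $i_*$ is injective, so (2) with $j=k-2$ gives $b=0$. This is the second hypothesis. If $n=3$ and $b_1(N)=0$, then $H^3(X)=H^3(N)$, and integration over the fibres shows that $\omega$ is injective on this group. This is the third.

Proposition \ref{complete} now makes $X$ strong Lefschetz without changing the middle level.
\end{proof}

The next example shows that \eqref{cond} can fail for every $e$.

\begin{example}\label{eight}
Give $T^4=\R^4/\Z^4$ the symplectic form $dx_1dx_2+dx_3dx_4+dx_1dx_3$. The tori $T_1=\{x_3=0,\ x_4=1/8\}$ and $T_2=\{x_2=0,\ x_4=1/4\}$, together with $-T_1$ and $-T_2$, are disjoint symplectic tori with trivial normal bundles. Along each of them form the symplectic sum \cite{Go} with a rational elliptic surface along a regular fibre, doing so symmetrically under $x\mapsto-x$. The complement of a regular fibre is simply connected. So the resulting four-manifold $A$ has $\pi_1(A)=\Z$, generated by the $x_4$-circle. It has a symplectic involution $\tau$ with sixteen fixed points, which acts by $-1$ on $\pi_1(A)$. Let $a$ span $H^1(A)$. Since $a^2=0$, Poincar\'e duality gives $aH^2(A)=0$.

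The orbifold $(A\times A)/(\tau\times\tau)$ has isolated singularities $\C^4/\pm1$. Resolve each by a symplectic cut \cite{Ler} with respect to the circle $S^1/\pm1$, and call the result $N$. The orbifold fundamental group is $\Z^2\rtimes\Z_2$. It is generated by elements with fixed points, because $\tau$ has fixed points at both $x_4=0$ and $x_4=1/2$. By Armstrong's theorem \cite{Ar} the underlying space is simply connected, and hence so is $N$.

The group $H^2(N)$ is spanned by the invariant part of $H^2(A\times A)$ and the exceptional divisors. The invariant class $a\times a$ gives a non-zero $b\in H^2(N)$. It vanishes on the exceptional divisors, and $a^2=0$ and $aH^2(A)=0$, so
\[
b\cdot H^2(N)=0.
\]
Thus \eqref{cond} fails for $n=4$, $j=2$ and every $e$.
\end{example}

The last example returns to dimension six.

\begin{example}\label{six}
Let $G=\Z^2*\Z^{2g}$ with $g\ge1$. By Gompf \cite{Go} (see \cite[Theorem 1.1]{Lin}) there is a symplectic four-manifold $(N,\sigma)$ with $\pi_1(N)=G$ and $\sigma H^1(N)=0$. The last condition defines a rational subspace of $H^2(N)$, so we may take $\sigma$ integral. Write $H^1(N)=V_+\oplus V_-$ according to the free factors. Since $H^2(G)$ injects into $H^2(N)$, there are integral classes $c_\pm$ such that the form $Q_\pm(a,b)=\int_Nabc_\pm$ has radical exactly $V_\mp$. By \cite{A1}, for large $m$ the classes $m\sigma+c_\pm$ are dual to connected symplectic surfaces $\Sigma_\pm$.

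Let the circle rotate the second factor of $N\times S^2$. Let $M$ be the blow-up along $\Sigma_+$ in the maximum and $\Sigma_-$ in the minimum. The Lefschetz form on $H^1(N\times S^2)$ is zero. So the form on $H^1(M)$ is $-\eps^2(Q_++Q_-)$, which is non-degenerate. Since $\sigma^2\ne0$ we have $K^2(N\times S^2)=0$, and Lemma \ref{kernel} gives $K^2(M)=0$. Thus $M$ is strong Lefschetz.

The action is semifree, and the only non-extremal fixed components are copies of $\Sigma_\pm$. By the Duistermaat--Heckman theorem and the wall-crossing description in \cite{GS}, every quotient is diffeomorphic to $N$, with reduced class $\sigma-t[\Sigma_+]$ or $\sigma-t[\Sigma_-]$ for some $t\ge0$. Its Lefschetz form on $H^1(N)$ is $-tQ_+$ or $-tQ_-$, which is degenerate.

Finally, by Johnson and Rees \cite{JR}, a free product of two groups with non-trivial finite quotients is not the fundamental group of a compact K\"ahler manifold. This applies to $\pi_1(M)=G$.
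\end{example}

\begin{theorem}\label{counter}
\leavevmode
\begin{enumerate}
\item There are infinitely many homotopy types of six-dimensional strong Lefschetz Hamiltonian circle manifolds which are not homotopy equivalent to compact K\"ahler manifolds, and none of whose symplectic quotients is strong Lefschetz.
\item Every simply connected closed symplectic manifold of dimension at most six is a symplectic quotient of a simply connected strong Lefschetz Hamiltonian circle manifold, with any prescribed Euler class. Some simply connected symplectic eight-manifold is not a symplectic quotient of any strong Lefschetz Hamiltonian circle manifold.
\item There is a simply connected eight-dimensional strong Lefschetz Hamiltonian circle manifold with a quotient that is not homotopy equivalent to any strong Lefschetz manifold. There is no such example in lower dimension, whatever the fundamental group.
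\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Example \ref{six}, as $g$ varies. For $n\le3$, condition \eqref{cond} involves only $j\le1$, and it is automatic for $j=0$. So (2) follows from Theorem \ref{main} and Example \ref{eight}.

For (3), take a Donaldson hypersurface \cite{D1} in the manifold of Example \ref{eight}, for a nearby rational symplectic form. It is simply connected, and restriction to it is bijective on $H^2$. So it has a non-zero class of degree two that is killed by all of $H^2$, and no manifold homotopy equivalent to it is strong Lefschetz. Now apply (2). On the other hand, the fundamental group of a four-dimensional quotient admits a non-degenerate skew structure. So a generic small perturbation of its symplectic form is strong Lefschetz.
\end{proof}

The same construction applies to fixed components.

\begin{theorem}\label{fixed}
Let $(F,\sigma)$ be a closed connected symplectic manifold of dimension $2f$.
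\begin{enumerate}
\item Let $r\ge1$. Then $F$ is the minimal fixed component of a strong Lefschetz Hamiltonian circle manifold of dimension $2f+2r$ if and only if $\pi_1(F)$ admits a non-degenerate skew structure and $\sigma^{f-r-j}$ is injective on $H^j(F)$ for $0\le j<f-r$.
\item In all cases, $F$ is a fixed component of a simply connected strong Lefschetz Hamiltonian circle manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $F$ is the minimum of such a manifold. By Theorem \ref{facts}, $\pi_1(F)$ admits a non-degenerate skew structure, and $\sigma^i\colon H^{f+r-i}(F)\to H^{f+r+i}(F)$ is onto for $i\ge1$. By Poincar\'e duality, $\sigma^i$ is injective on $H^{f-r-i}(F)$.

Conversely, let $X=F\times\CP^r$, with the circle action whose minimum is $F\times\{\mathrm{pt}\}$ and whose maximum is $\cD=F\times\CP^{r-1}$. If $f+r\le2$, then $X$ is K\"ahler. Otherwise let $h$ be the hyperplane class. A class of degree $k$ vanishing on $\cD$ has the form $bh^r$, with $b\in H^j(F)$ and $j=k-2r$. We have
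\[
\omega^{f+r-k}bh^r=\sigma^{f-r-j}bh^r.
\]
This gives hypothesis (2) of Proposition \ref{complete}. If $b_1(F)=0$, then $\omega=\sigma+h$ is injective on $H^3(X)=H^3(F)$, which gives hypothesis (3). The proposition makes $X$ strong Lefschetz and does not change the minimum.

(2) The form $\sigma$ is a convex combination of nearby symplectic forms with rational classes. By Tischler \cite{Ti}, an integral symplectic form is the pullback of the Fubini--Study form under an embedding into a projective space. So $F$ embeds symplectically in a product $Y$ of projective spaces with rescaled Fubini--Study forms. We may assume $\dim_\C Y\ge\max(2f,4)$.

The manifold $Y\times S^2$ is K\"ahler, so its Lefschetz kernels vanish. Blow it up along the copy of $F$ in the maximum $D$, obtaining $X'$. By Lemma \ref{hidden}, $K^k(X',D')=0$ for all $k\le\dim_\C Y$. The normal bundle of $D$ defines a new fixed component, diffeomorphic to $F$ and disjoint from $D'$. As this bundle is trivial, $\chi$ is exact on the new component, which is therefore symplectomorphic to $(F,\sigma)$ by Moser's theorem. Now apply Proposition \ref{complete} to $X'$ with $\cD=D'$.
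\end{proof}

\begin{thebibliography}{Lin}

\bibitem[Ar]{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[A1]{A1} D. Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. \textbf{7} (1997), 971--995.

\bibitem[A2]{A2} D. Auroux, \emph{Estimated transversality in symplectic geometry and projective maps}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001; arXiv:math/0010052.

\bibitem[BK]{BK} I. Belegradek and V. Kapovitch, \emph{Obstructions to nonnegative curvature and rational homotopy theory}, J. Amer. Math. Soc. \textbf{16} (2003), 259--284.

\bibitem[Br]{Br} J.-L. Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. \textbf{28} (1988), 93--114.

\bibitem[Ca]{Ca} G. R. Cavalcanti, \emph{The Lefschetz property, formality and blowing up in symplectic geometry}, Trans. Amer. Math. Soc. \textbf{359} (2007), 333--348.

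\bibitem[CX]{CX} R. Chiang and E. Z. Xia, \emph{Strong Lefschetz property under reduction}, arXiv:math/0605737.

\bibitem[Ch]{Ch} Y. Cho, \emph{The log-concavity conjecture on semifree symplectic $S^1$-manifolds with isolated fixed points}, arXiv:1103.2998.

\bibitem[D1]{D1} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem[D2]{D2} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999), 205--236.

\bibitem[Go]{Go} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989), 485--522.

\bibitem[JR]{JR} F. E. A. Johnson and E. G. Rees, \emph{On the fundamental group of a complex algebraic manifold}, Bull. London Math. Soc. \textbf{19} (1987), 463--466.

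\bibitem[Ki]{Ki} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Le]{Le} H. V. L\^e, \emph{Realizing homology classes by symplectic submanifolds}, arXiv:math/0505562.

\bibitem[Ler]{Ler} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem[Li]{Li} H. Li, \emph{$\pi_1$ of Hamiltonian $S^1$ manifolds}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3579--3582.

\bibitem[Lin]{Lin} Y. Lin, \emph{Examples of non-K\"ahler Hamiltonian circle manifolds with the strong Lefschetz property}, arXiv:math/0408345.

\bibitem[Ma]{Ma} O. Mathieu, \emph{Harmonic cohomology classes of symplectic manifolds}, Comment. Math. Helv. \textbf{70} (1995), 1--9.

\bibitem[Mc]{Mc} D. McDuff, \emph{Examples of simply-connected symplectic non-K\"ahlerian manifolds}, J. Differential Geom. \textbf{20} (1984), 267--277.

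\bibitem[Mo]{Mo} J.-P. Mohsen, \emph{Limit holomorphic sections and Donaldson's construction of symplectic submanifolds}, preprint.

\bibitem[Ti]{Ti} D. Tischler, \emph{Closed $2$-forms and an embedding theorem for symplectic manifolds}, J. Differential Geom. \textbf{12} (1977), 229--235.

\end{thebibliography}

\end{document}
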